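\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{res}{Result}

\newcommand{\dd}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cyc}{\mathcal{C}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Es}{Es}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\FSF}{FSF}

\title{A short proof of the renormalization theorem for near-critical spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benoist, Dumaz and Werner showed that the scaling limit of the planar uniform spanning tree, once cut at Poisson points, is glued back by a Markovian dynamics on weighted graphs. They deduced that it gives a fixed point of a renormalization flow. We give a shorter proof, in the plane and in $C^1$ domains.

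The only estimate that we prove is a second moment bound, which says that all paths of small diameter in the whole-plane tree are short. Together with a monotone coupling, it replaces both the arm estimates in annuli and the loop-measure analysis of the original proof. As in that proof, we take as known the scaling limit of the tree and the convergence of loop-erased random walk in its natural parametrization.
\end{abstract}

\maketitle

\section{Introduction}

In the renormalization picture of critical phenomena, a scaling limit is a fixed point of a change of scale. Werner \cite{W} proposed a concrete version of this picture for FK-percolation, in which the change of scale is a Markov process that merges the vertices of a weighted graph. For planar percolation, a fixed point comes from the work of Garban, Pete and Schramm \cite{GPS}. The case of the planar uniform spanning tree (UST) was treated by Benoist, Dumaz and Werner \cite{BDW}, and the purpose of this note is to simplify their proof.

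Their model is obtained by cutting the continuous UST at the points of a Poisson process, whose intensity is $|t|$ times the $5/4$-dimensional length, where $t<0$. The resulting clusters are the vertices of the \emph{structure graph} $S(t)$. The weight between two clusters is the length of their common boundary. Informally, the two main theorems of \cite{BDW}, which are Theorems \ref{main1} and \ref{main2} below, say the following.
\begin{enumerate}
\item To undo the cuts it is enough to know $S(t)$. One samples a weighted spanning tree of this graph and contracts its edges at independent uniform times.
\item In the plane, the law of $S(-1)$ is stationary for a rescaled form of this dynamics, and it is the limit of the dynamics started from the lattice.
\end{enumerate}
The difficulty is that infinitely many small clusters lie between any two neighbouring ones, so that the weights are not obviously continuous in the scaling limit. In \cite{BDW} this is handled by a four-arm estimate in annuli, uniform over boundary conditions. Bounded domains also require the convergence of the Radon--Nikodym derivative between free and wired subtrees, which is obtained from reflected loop measures and discrete harmonic conjugates.

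We use neither of these tools, and no lemma from \cite{BDW}. Our argument has three ingredients.
\begin{itemize}
\item Paths of small diameter in the whole-plane UST are uniformly short (Lemma \ref{short}). This follows from the one-point escape probability and negative association, because $2\cdot\frac34<2$. A short path is unlikely to be cut, so the small clusters take away little of an interface.
\item In the monotone coupling of the tree in a domain with the whole-plane tree, every path that we need is made of boundedly many whole-plane paths. Domains therefore need no estimate of their own.
\item The cuts form a spanning tree of $S(t)$. This tree itself selects an exhaustion of $S(t)$ on which its conditional law is exactly that of a weighted spanning tree.
\end{itemize}
Along the way we check two facts that are needed for (1): the two sides of a cut share a boundary of positive length, and no weight is lost when infinitely many clusters merge.

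The model, the statements, and the plan of separating the cuts on a finite subtree from the other cuts all come from \cite{BDW}. Sums of products of escape probabilities appear there too, and earlier in the moment bounds of Barlow and Masson \cite{BM}. Barlow, Croydon and Kumagai \cite[Section 2]{BCK} prove much sharper estimates than Lemma \ref{short}, by a longer argument. Holden and Sun \cite{HS} used those estimates to obtain the convergence of the whole-plane tree with its lengths, and the whole-plane part of our appendix is close in spirit to their work. Describing spanning forests through their finite-volume conditional laws goes back at least to H\"aggstr\"om \cite{H}.

The note is organized as follows.
\begin{itemize}
\item Section \ref{s2} lists the quoted results and sets up the cutting procedure.
\item Section \ref{s3} defines the structure graphs and derives the two theorems.
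\item Section \ref{s4} proves Lemma \ref{short} and the properties of the weights.
\item The appendix proves the convergence of lengths.
\end{itemize}

One point about the scope should be made plain. The convergence in (2) is worded in \cite{BDW} for all periodic transitive planar lattices. The proof there is written for $\Z^2$, and the extension rests on the assertion that the theorem of Lawler and Viklund holds on other lattices. We know of no proof of that assertion and do not supply one. Our results thus have the same scope as the original proof. They are unconditional on $\Z^2$, and they hold on any other periodic planar lattice to which Results \ref{tree}--\ref{lerw} below extend.

\section{Spanning trees and their limits}\label{s2}

\subsection{Discrete background}

For a finite connected weighted graph $G$, let $\ST_G$ be the law that gives each spanning tree a probability proportional to the product of its weights. Edges of weight zero are regarded as absent. If $G$ is countable and connected, then $\ST_{G_k}$ converges along every exhaustion of $G$ by finite connected subgraphs $G_k$. The limit $\FSF_G$, the free spanning forest, does not depend on the exhaustion. The proof in \cite[Section 5]{BLPS} does not use local finiteness.

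Throughout, $\Omega$ is either $\CC$ or a bounded simply connected domain with $C^1$ boundary. Among the edges of $\dd\Z^2$ contained in $\Omega$, let $\Omega^\dd$ be the connected component closest to a fixed interior point. Let $T^\dd$ be the UST of $\Omega^\dd$, with free boundary conditions, and let $U^\dd$ be the UST of $\dd\Z^2$. We identify an edge with its dual edge and with their common midpoint. Besides Wilson's algorithm, we use four classical facts \cite{FM,BLPS,LP}.
\begin{enumerate}
\item[(U1)] The tree $U^\dd$ has one end, and its dual $U^{*\dd}$ is the UST of the dual lattice.
\item[(U2)] Increasing events that depend on disjoint finite sets of edges are negatively correlated.
\item[(U3)] On a finite connected subgraph, $U^\dd$ stochastically dominates the wired UST and is dominated by the free one.
\item[(U4)] Let $\Lambda$ be a finite set of vertices. Condition on the event that the edges of $T^\dd$ inside $\Lambda$ connect $\Lambda$, and on all the other edges. Then $T^\dd$ restricted to $\Lambda$ is a uniform spanning tree of $\Lambda$.
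\end{enumerate}
Using (U3), we couple the two trees once and for all so that
\begin{equation}\label{mono}
U^\dd\cap\Omega^\dd\subset T^\dd ,
\end{equation}
with equality if $\Omega=\CC$. Every edge of the dual tree of $T^\dd$ then belongs to $U^{*\dd}$.

\subsection{Schramm's description of the limit}

Diameters and Hausdorff distances are spherical. Inside a bounded set we use the Euclidean metric instead, which is equivalent there. We call nonnegative random variables $X^\dd_p$ \emph{negligible} as $p\to p_0$ if
\[
\lim_{p\to p_0}\limsup_{\dd\to0}\PP(X_p^\dd>\eta)=0\quad\text{for all }\eta>0 .
\]
When all meshes are coupled, we call them \emph{a.s.\ negligible} if $\lim_p\limsup_\dd X_p^\dd=0$ almost surely. This is the stronger property.

Fix a dense sequence of distinct points $z_1,z_2,\dots$ of $\Omega$, with nearest vertices $z_i^\dd$. A \emph{branch} is the path of the tree between two of these marked points. Let $T_n^\dd$ be the subtree spanned by $z_1^\dd,\dots,z_n^\dd$.

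\begin{res}[{\cite[Sections 10 and 11]{S}, \cite[Corollary 1.2]{LSW}; see also \cite{ABNW}}]\label{tree}\hfill
\begin{enumerate}
\item[(a)] The trees $T_n^\dd$ converge jointly in law to nested finite trees $T_n$ embedded in $\Omega$. This means that each branch converges, uniformly up to reparametrization, to the corresponding simple arc of $T_n$. Apart from the marked points, $T_\infty=\bigcup_nT_n$ does not depend on the sequence $(z_i)$, and for $\Omega=\CC$ its law is invariant under translations and dilations. It determines the limit of the dual tree.
\item[(b)] The largest diameter $\rho_n^\dd$ of a path of $T^\dd$ with no edge in $T_n^\dd$ is negligible as $n\to\infty$.
\item[(c)] For fixed $n$, let $\theta_n^\dd(r)$ be the largest diameter of a path of $T^\dd$ that starts on $T_n^\dd$ and ends within distance $r$ of its starting point. Then $\theta_n^\dd(r)$ is negligible as $r\to0$.
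\end{enumerate}
\end{res}

Part (c) restates Schramm's theorem that the trunks of the tree and of its dual are disjoint and miss any given point. Indeed, if such a path has an edge far from its starting point, then the dual cycle through this edge passes between the two ends of the path. In the limit this would put a point of $T_n$ on the dual trunk.

We apply Result \ref{tree} also to $U^\dd$ and $U^{*\dd}$, with marked points dense in $\CC$ and the corresponding notation.

\subsection{Lengths of paths}

The Minkowski content of a set $\alpha$ is
\[
\Cont(\alpha)=\lim_{\eps\to0}\eps^{-3/4}\operatorname{Area}\{z: d(z,\alpha)\le\eps\},
\]
when the limit exists. A curve $\gamma$ is \emph{parametrized by content} if $\Cont(\gamma[p,q])=q-p$ for all $p<q$. We need two results on loop-erased random walk (LERW).

\begin{res}[{\cite[Theorem 1.1]{LV2}, building on \cite{LV}}]\label{LV}
There is a constant $\iota>0$ with the following property. Consider the LERW on $\dd\Z^2$ from the centre of a disc to its boundary, and let it cross each edge in time $a=\dd^{5/4}/\iota$. It converges in law, uniformly and together with its duration, to a simple curve parametrized by content.
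\end{res}

\begin{res}\label{lerw}\hfill
\begin{enumerate}
\item[(a)] (\cite[Corollary 4.5]{M}) Let $R\ge4M$. Take the infinite path of $U^\dd$ from $0$ and the LERW from $0$ to $\partial B(0,R)$, and stop both on leaving $B(0,M)$. Their laws are within $C/\log(R/M)$ in total variation, uniformly in small $\dd$.
\item[(b)] (\cite[Proposition 6.2]{BM} with \cite[Corollary 3.15]{B}, which rests on \cite{L}) Stop two independent simple random walks from $0$ in $\Z^2$ on leaving $B(0,R)$. The probability $\Es(R)$ that the first avoids the loop-erasure of the second after time $0$ is at most $CR^{-3/4}$.
\end{enumerate}
\end{res}

The \emph{length measure} of a set $H$ of edges gives mass $a$ to each of them. Its total mass is the \emph{length} $\len(H)$. The following estimate is proved in Section \ref{s41}.

\begin{lem}[Small paths are short]\label{short}
Let $K$ be a bounded set. Let $\omega^\dd(K,r)$ be the largest length of a path of $U^\dd$ or $U^{*\dd}$ that lies in $K$ and has diameter at most $r$. Then $\E\,\omega^\dd(K,r)\le C_K\,r^{1/4}$ for all $r>0$ and $\dd\le1$.
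\end{lem}

As in \cite{BDW}, content is used as a measure on the continuous trees. Precisely, a \emph{natural length} on $T_\infty$ is a measure $\ell$ without atoms, finite on branches, such that $\ell(\alpha)=\Cont(\alpha)$ for all closed subarcs $\alpha$ of a branch that avoid some finite subset of that branch. There is at most one such measure, so it is a function of the tree. A dilation by $\lambda$ multiplies it by $\lambda^{5/4}$. The next statement is derived from Lemma \ref{short} in the appendix.

\begin{prop}[Convergence of lengths]\label{lengths}
Every sequence of meshes tending to $0$ has a subsequence along which the pairs $(T^\dd,U^\dd)$ can be coupled so that the following hold almost surely.
\begin{enumerate}
\item[(i)] For each of $T^\dd$, $U^\dd$ and $U^{*\dd}$, the branches converge, and $\rho_n^\dd$ and $\theta_n^\dd(r)$ are a.s.\ negligible.
\item[(ii)] For each compact $K\subset\Omega$, the largest length of a path of $T^\dd$ in $K$ with diameter at most $r$ is a.s.\ negligible as $r\to0$.
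\item[(iii)] $T_\infty$ has a natural length $\ell$, and the length measure of $T_n^\dd$ converges weakly to $\ell|_{T_n}$.
\item[(iv)] $U^*_\infty$ has a natural length $\ell^*$, and $\ell^*(\partial\Omega)=0$. Suppose that, up to boundedly many edges, $H^\dd$ is a union of boundedly many paths of $U^{*\dd}$ with endpoints in a bounded set. Then $H^\dd$ stays bounded. Along any subsequence where it has a Hausdorff limit $H$, its length measure converges weakly to $\ell^*|_H$. The mass $\ell^*(H)$ is finite, and it is positive if $H$ is infinite.
\end{enumerate}
\end{prop}

We work along such a subsequence from now on. This loses nothing, since the laws of the limits that we identify do not depend on the subsequence.

\subsection{Cutting the tree}\label{s24}

Give the edges independent times $\tau_e<0$, with $-\tau_e$ exponential of rate $a$. The \emph{cuts} at time $t<0$ are the edges of $T^\dd$ with $\tau_e>t$, so each edge is cut with probability at most $|t|a$. Removing the cuts leaves a forest, whose components are the discrete \emph{clusters}. They are finite, by (U1).

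In the continuum, take a Poisson process on $T_\infty\times(-\infty,0]$ of intensity $\ell\otimes d\tau$. The cuts at time $t$ are the points whose time $\tau$ exceeds $t$. They divide $T_\infty$ into \emph{pieces}: two points are in the same piece when the arc between them carries no cut. The \emph{cluster} $c(v)$ is the closure of the piece $v$. Let $V$ be the set of pieces, and let $V_n$ be the finite set of those that meet $T_n$.

Fix $t<0$. By Proposition \ref{lengths}(iii), the cuts on $T_n^\dd$ and their times converge in law to those on $T_n$, jointly in $n$ and jointly with the trees. By Skorokhod's theorem we may assume that this convergence is almost sure too.

Any two points of $T_n^\dd$ lie on a common branch, and branches converge to simple arcs. Hence the path between two converging points converges to the arc between their limits. The limiting cuts are distinct, and none is a marked point or a branch point. So for small $\dd$ the cuts divide $T_n^\dd$ and $T_n$ in the same pattern, and $V_n$ also indexes the discrete clusters $c^\dd(v)$ that meet $T_n^\dd$.

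The cluster $c^\dd(v)$ lies within $\rho_n^\dd$ of $c^\dd(v)\cap T_n^\dd$, and the latter set converges to the closure of $v\cap T_n$. Letting $n\to\infty$, we get
\begin{equation}\label{haus}
c^\dd(v)\to c(v)\quad\text{in the Hausdorff distance.}
\end{equation}
A discrete cluster that misses $T_n^\dd$ has diameter at most $\rho_n^\dd$. Thus the pieces outside $V_n$ have diameter at most $\rho_n:=\limsup_\dd\rho_n^\dd$, which tends to $0$.

\section{Structure graphs and their glueing dynamics}\label{s3}

\subsection{Discrete and continuous structure graphs}

The vertices of $S^\dd(t)$ are the discrete clusters. The weight $w_t^\dd$ between two of them is the length of the set of edges of $\Omega^\dd$ that join them. The graph $S(t)$ has vertex set $V$ and weights
\[
w_t(v,v')=\ell^*\bigl(c(v)\cap c(v')\bigr),\qquad v\ne v' .
\]
The clusters $c^\dd(v)$ and $c^\dd(v')$ are separated by a cycle made of one cut and of edges of the dual tree of $T^\dd$. So $c(v)\cap c(v')\cap\Omega$ lies on the limit of this cycle, and $w_t(v,v')$ is its natural length along the dual tree. This is the weight of \cite{BDW}; it does not depend on the auxiliary tree $U$.

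Each cut lies between two pieces. Viewed as edges, the cuts on $T_n$ form a tree on $V_n$. Hence all the cuts together form a tree $A$ with vertex set $V$. Its discrete counterpart $A^\dd$ agrees with it on $V_n$ for small $\dd$. The proof of the next proposition is given in Section \ref{s43}.

\begin{prop}[Properties of the weights]\label{weights}
Let $t<0$ and $s\in[t,0]$.
\begin{enumerate}
\item[(a)] The weights $w_t$ are finite. For each $m$, the largest value of $|w_t^\dd(v,v')-w_t(v,v')|$ over distinct $v,v'\in V_m$ tends to $0$ in probability.
\item[(b)] Almost surely, any two distinct vertices $\bar v,\bar v'$ of $S(s)$ satisfy
\[
w_s(\bar v,\bar v')=\sum_{v,v'\in V:\ v\subset\bar v,\ v'\subset\bar v'}w_t(v,v').
\]
\item[(c)] Almost surely, every edge of $A$ has positive weight. In particular $S(t)$ is connected.
\end{enumerate}
\end{prop}

Let $S_\eps(t)$ and $S_\eps^\dd(t)$ be the subgraphs induced by the clusters of diameter at least $\eps$. Call $\eps$ \emph{regular} if almost surely no cluster of $S(t)$ has diameter exactly $\eps$. This excludes at most countably many values.

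\begin{cor}\label{conv}
For regular $\eps$, the finite weighted graph $S_\eps^\dd(t)$ converges in probability to $S_\eps(t)$.
\end{cor}

\begin{proof}
When $\rho_m<\eps$ and $\dd$ is small, both vertex sets lie in $V_m$. Now apply \eqref{haus} and Proposition \ref{weights}(a).
\end{proof}

\subsection{The dynamics on weighted graphs}

Given $S(t)$, sample a forest with law $\FSF_{S(t)}$, and give its edges independent uniform times in $[t,0]$. Let $\tilde S(s)$ be the graph obtained by contracting the edges whose time is at most $s$. The weight between two of its vertices is the sum of the weights between their constituents.

\begin{thm}[\cite{BDW}]\label{main1}
Let $\Omega$ be the plane or a bounded simply connected $C^1$ domain, and let $t<0$. The processes $(\tilde S(s))_{s\in[t,0]}$ and $(S(s))_{s\in[t,0]}$ have the same law. Moreover, the free spanning forest of $S(t)$ is almost surely a tree.
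\end{thm}

Here, as in \cite{BDW}, the law of a process means its finite-dimensional marginals.

\subsection{Proof of Theorem \ref{main1}}

Write $S=S(t)$. Given the tree and the positions of the cuts, their times are independent and uniform in $[t,0]$. The vertices of $S(s)$ arise by contracting the edges of $A$ with time at most $s$, and the weights add up by Proposition \ref{weights}(b). It therefore suffices to show that the conditional law of $A$ given $S$ is $\FSF_S$.

To name the vertices, we give them independent uniform labels, shared by $v$ and $c^\dd(v)$. We count these labels and the diameters of the clusters as part of the structure graphs.

Restrict $A$ to the vertices of $S_\eps$, and let $Q_\eps$ be the component of the piece that contains $z_1$. It is empty if this piece is not in $S_\eps$. Since $A$ is connected and all pieces have positive diameter, the finite sets $Q_\eps$ increase to $V$ as $\eps\to0$. By Proposition \ref{weights}(c), the induced graphs $S[Q_\eps]$ are connected. We claim that for regular $\eps$,
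\begin{equation}\label{gibbs}
\text{given $S$ and $Q_\eps$, the restriction of $A$ to $Q_\eps$ has law $\ST_{S[Q_\eps]}$.}
\end{equation}

We first check the discrete version. Fix the forest and a finite set $Q$ of clusters of diameter at least $\eps$ that includes the cluster of $z_1^\dd$. Let $\Lambda$ be their union. The event $Q_\eps^\dd=Q$ says that the edges of $T^\dd$ inside $\Lambda$ connect $\Lambda$, and that no edge of $T^\dd$ joins $\Lambda$ to another cluster of diameter at least $\eps$. The second condition involves no edge inside $\Lambda$.

Every spanning tree of $\Lambda$ that contains the forest needs the same number of cuts to produce it. By (U4), all these trees are therefore equally likely, given the forest and the event $Q_\eps^\dd=Q$. The number of them that project to a given tree on $Q$ is proportional to the product of its weights. This proves \eqref{gibbs} at mesh $\dd$.

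Now let $\eps'<\eps$ be regular. By Corollary \ref{conv} and its proof, the triple $(S^\dd_{\eps'},Q_\eps^\dd,A^\dd|_{Q_\eps^\dd})$ converges in probability to $(S_{\eps'},Q_\eps,A|_{Q_\eps})$. The law $\ST_G$ is continuous in the weights at every connected graph $G$. So \eqref{gibbs} holds with the conditioning on $S$ replaced by conditioning on $S_{\eps'}$. Letting $\eps'\to0$ proves the claim.

Finally, let $E$ be an event that involves finitely many pairs of vertices. The graphs $S[Q_\eps]$ exhaust $S$, so bounded convergence along regular $\eps$ gives
\[
\PP(A\in E\mid S)=\lim_{\eps\to0}\E\bigl[\ST_{S[Q_\eps]}(E)\bigm|S\bigr]=\FSF_S(E).
\]
This completes the proof. \qed

\subsection{The whole plane and the fixed point}

The \emph{renormalization flow} started from a connected weighted graph is defined as follows. Sample its free spanning forest, contract each edge of the forest at an independent exponential time of mean $1$, and add the weights. The state at time $u\ge0$ is the resulting graph with all weights multiplied by $e^{-u}$. Let $\pi$ be the law of the weighted graph $S(-1)$ for $\Omega=\CC$.

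\begin{thm}[\cite{BDW}]\label{main2}
The law $\pi$ is invariant under the renormalization flow. Started from $\Z^2$ with unit weights, the flow converges in law to $\pi$, in the sense of Corollary \ref{conv}. Up to a constant factor in the weights, the same convergence holds for every periodic planar lattice such that Results \ref{tree}--\ref{lerw} hold for the lattice and its dual.
\end{thm}

\begin{proof}
If $\tau$ is uniform in $[-1,0]$, then $-\log(-\tau)$ is exponential of mean $1$. By Theorem \ref{main1}, the flow started from $S(-1)$ thus has the law of $e^{-u}S(-e^{-u})$ at time $u$. A dilation by $e^{4u/5}$ preserves the law of the tree and multiplies natural lengths by $e^u$. It therefore turns cuts of intensity $1$ into cuts of intensity $e^{-u}$. Hence $S(-e^{-u})$ has the law of $e^uS(-1)$, and $\pi$ is invariant.

Now start from $\Z^2$. At time $u$, each edge of the UST remains uncontracted with probability $e^{-u}$, independently of the others. Choose $\dd$ so that $1-e^{-a}=e^{-u}$. The state at time $u$ then has the law of $(e^{-u}/a)\,S^\dd(-1)$. As $u\to\infty$ we have $\dd\to0$ and $e^{-u}/a\to1$, so Corollary \ref{conv} gives the convergence.

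Beyond Results \ref{tree}--\ref{lerw}, our arguments use only periodicity and planarity. On another lattice, primal and dual edges receive lengths $\dd^{5/4}/\iota$ and $\dd^{5/4}/\iota^*$, and the limiting weights are multiplied by $\iota^*/\iota$.
\end{proof}

\section{Estimates and remaining proofs}\label{s4}

\subsection{Proof of Lemma \ref{short}}\label{s41}

By (U1) it is enough to treat $U^{*\dd}$. Call an edge $f$ \emph{$\sigma$-deep} if it lies on a path of $U^{*\dd}$ that reaches distance $\sigma$ from $f$ in both directions. This event is increasing in $U^{*\dd}$, and it depends only on the edges that meet the closed disc $B(f,\sigma)$.

If $f$ is $\sigma$-deep, then the ends $x$ and $y$ of the primal edge $f$ are not joined by $U^\dd$ inside this disc. By (U3), the probability of this is at most the corresponding one for the wired UST in the ball of radius $R\dd$ around $x$, where $R=\lfloor\sigma/\dd\rfloor-2$. By Wilson's algorithm, the latter is the probability that a random walk from $y$ avoids the LERW from $x$ up to the boundary, which is at most $4\Es(R)$. So Result \ref{lerw}(b) gives
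\[
\PP(f\text{ is $\sigma$-deep})\le C(\dd/\sigma)^{3/4}.
\]

Let $N(r)$ be the number of ordered pairs $(f,f')$ of edges in $K$, possibly equal, that are at distance $d\le r$ and are both $d/4$-deep. When $d>2\dd$ the two events depend on disjoint sets of edges. By (U2), a given pair is therefore counted with probability at most $C(1+d/\dd)^{-3/2}$. Summing over pairs, we find that for $r\ge\dd$,
\begin{equation}\label{pairs}
a^2\,\E N(r)\le C_K\,\dd^{5/2}\,\dd^{-2}\,(r/\dd)^{1/2}=C_K\,r^{1/2}.
\end{equation}

Now let $\gamma$ be any path of $U^{*\dd}$ in $K$ with diameter at most $r$. Sort its edges according to the nearer endpoint of $\gamma$, and according to the scale $\sigma\in\{r/2,r/4,\dots\}$ for which the distance to this endpoint lies in $(\sigma,2\sigma]$. Only scales $\sigma\ge\dd/4$ occur. Two edges of the same class are both $\sigma$-deep and are within $4\sigma$ of each other, so the class has at most $N(4\sigma)^{1/2}$ edges. Hence
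\[
\len(\gamma)\le2a\sum_\sigma N(4\sigma)^{1/2}.
\]
The right-hand side does not depend on $\gamma$. By \eqref{pairs} and Jensen's inequality, its mean is at most $C_K\sum_\sigma\sigma^{1/4}\le C_K'\,r^{1/4}$. \qed

\subsection{Cuts away from a finite subtree}

For $e\in T^\dd$, let $\cyc(e)$ be the set of edges of $\Omega^\dd$ that join the two components of $T^\dd\setminus\{e\}$. It is the cycle that $e$ closes in the dual tree. By \eqref{mono}, it consists of $e$ and one path of $U^{*\dd}$, or two paths if the cycle visits the outer face. These paths end next to $e$ or next to $\partial\Omega$.

Fix $t<0$ and $m$, and let $\Gamma^\dd$ be the union of the cycles $\cyc(e)$ over all cuts $e$ on $T_m^\dd$. Proposition \ref{lengths}(iv) applies to $\Gamma^\dd$. So every subsequence of its length measures has a further subsequence that converges to a finite measure carried by $\Omega$. It follows that almost surely
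\begin{equation}\label{tight}
\limsup_{\dd\to0}\len(\Gamma^\dd)<\infty
\qquad\text{and}\qquad
\lim_{K\uparrow\Omega}\limsup_{\dd\to0}\len(\Gamma^\dd\setminus K)=0,
\end{equation}
where $K$ runs through an exhaustion of $\Omega$ by compact sets.

For $n\ge m$, the \emph{legs} of an edge $f$ of $\Omega^\dd$ are the two paths of $T^\dd$ from the ends of $f$ to $T_n^\dd$. Let $Y_n^\dd$ be the total length of the edges of $\Gamma^\dd$ that have a cut on one of their legs.

\begin{lem}\label{legs}
$Y_n^\dd$ is negligible as $n\to\infty$.
\end{lem}

\begin{proof}
For compact $K\subset\Omega$, let $h_n^\dd(K)$ be the largest total length of the two legs of an edge in $K$. Legs have diameter at most $\rho_n^\dd$. So $h_n^\dd(K)$ is a.s.\ negligible as $n\to\infty$, by Proposition \ref{lengths}(i) and (ii).

Condition on $T^\dd$ and on the cuts on $T_n^\dd$. This determines $\Gamma^\dd$ and the legs, while each edge of a leg is still cut with probability at most $|t|a$. Therefore
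\[
\E\bigl[1\wedge Y_n^\dd\bigr]\le\E\Bigl[1\wedge\bigl(\len(\Gamma^\dd\setminus K)+|t|\,h_n^\dd(K)\len(\Gamma^\dd)\bigr)\Bigr].
\]
Let $\dd\to0$, then $n\to\infty$, then $K\uparrow\Omega$, and use \eqref{tight}.
\end{proof}

\subsection{Proof of Proposition \ref{weights}}\label{s43}

\begin{proof}[Proof of (a)]
Let $v\ne v'$ belong to $V_m$, and let $n\ge m$. We first keep only the cuts that lie on $T_n^\dd$ and $T_n$. Write $c_n^\dd(v)$ and $c_n(v)$ for the resulting larger clusters. The proof of \eqref{haus} shows that $c_n^\dd(v)\to c_n(v)$, and that $c_n(v)$ lies within $\rho_n$ of $c(v)$. So $c_n(v)$ decreases to $c(v)$ as $n\to\infty$.

Let $D^\dd$ be the set of edges of $\Omega^\dd$ with exactly one end in $c_n^\dd(v)$, and define $D'^\dd$ likewise for $v'$. The set $D^\dd$ is the symmetric difference of the cycles $\cyc(e)$ over the cuts $e$ on $T_n^\dd$ that are adjacent to $c_n^\dd(v)$. In a tree, the symmetric difference of boundedly many paths is a union of boundedly many paths. So Proposition \ref{lengths}(iv) applies to $D^\dd$, to $D'^\dd$ and to their union. Along any subsequence where $D^\dd\to D$ and $D'^\dd\to D'$, inclusion--exclusion gives
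\[
\len(D^\dd\cap D'^\dd)\to\ell^*(D)+\ell^*(D')-\ell^*(D\cup D')=\ell^*(D\cap D')<\infty .
\]

Clearly $D\cap D'\subset c_n(v)\cap c_n(v')$. Conversely, let $x\in c_n(v)\cap c_n(v')\cap\Omega$. There are lattice paths shrinking to $x$ that lead from $c_n^\dd(v)$ to $c_n^\dd(v')$. They meet both $D^\dd$ and $D'^\dd$, so $x\in D\cap D'$. As $\ell^*(\partial\Omega)=0$, the limit above equals $\ell^*(c_n(v)\cap c_n(v'))$, whatever the subsequence. This quantity is finite and decreases to $w_t(v,v')$ as $n\to\infty$.

It remains to restore the other cuts. The set $D^\dd\cap D'^\dd$ consists of the edges that join $c_n^\dd(v)$ to $c_n^\dd(v')$. It lies in $\Gamma^\dd$, because a cut on $T_m^\dd$ separates these two clusters. Any of its edges with uncut legs joins $c^\dd(v)$ to $c^\dd(v')$. Hence
\[
0\le\len(D^\dd\cap D'^\dd)-w_t^\dd(v,v')\le Y_n^\dd ,
\]
and Lemma \ref{legs} finishes the proof.
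\end{proof}

\begin{proof}[Proof of (b)]
We may assume that $s<0$, and it suffices to treat, for each $m$, the pieces $\bar v,\bar v'$ that meet $T_m$. An edge that joins the corresponding discrete clusters belongs to $\Gamma^\dd$. If its legs are uncut at time $t$, then both of its ends lie in time-$t$ clusters that meet $T_n^\dd$. So for small $\dd$,
\[
0\le w_s^\dd(\bar v,\bar v')-\sum_{v,v'\in V_n:\ v\subset\bar v,\ v'\subset\bar v'}w_t^\dd(v,v')\le Y_n^\dd .
\]
Let $\dd\to0$, using (a) at the times $s$ and $t$. Then let $n\to\infty$, using Lemma \ref{legs}.
\end{proof}

\begin{proof}[Proof of (c)]
Fix $m$ and $k$, and work on the event that $T_m$ has at least $k$ cuts. Let $x$ be the $k$-th of them in order of time, let $v$ and $v'$ be the pieces on its two sides, and let $e$ be the corresponding discrete cut. For $r>0$, let $J_r^\dd$ be the set of edges of $\cyc(e)\setminus\{e\}$ within distance $r$ of $e$.

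The cycle $\cyc(e)$ separates two marked points, neither of which is $x$, so it does not shrink to $x$. Thus $J_r^\dd$ contains a path of $U^{*\dd}$ whose diameter is bounded below. By Proposition \ref{lengths}(iv),
\begin{equation}\label{J}
\liminf_{\dd\to0}\len(J_r^\dd)>0\quad\text{almost surely, for each }r>0 .
\end{equation}

For $f\in J_r^\dd$, the path of $T^\dd$ between the ends of $f$ passes through $e$. Removing $e$ leaves two paths, each of diameter at most $\theta_m^\dd(r+\dd)$. Call their union $P_f$. If $P_f$ carries no cut, then $f$ joins $c^\dd(v)$ to $c^\dd(v')$.

By Proposition \ref{lengths}(i) and (ii), the largest diameter and the largest length of the sets $P_f$ are negligible as $r\to0$. In particular, with probability tending to $1$ as $\dd\to0$ and then $r\to0$, none of them contains a cut of $T_m^\dd$. On this event, given $T^\dd$ and the cuts on $T_m^\dd$, the set $P_f$ is cut with probability at most $|t|\len(P_f)$. Markov's inequality then gives
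\[
\lim_{r\to0}\limsup_{\dd\to0}\PP\Bigl(w_t^\dd(v,v')<\tfrac12\len(J_r^\dd)\Bigr)=0 .
\]
By (a) and \eqref{J}, this $\limsup$ is at least $\PP(w_t(v,v')=0)$ for every $r$. The latter probability is therefore zero.
\end{proof}

\appendix

\section{Convergence of lengths}

We prove Proposition \ref{lengths}, using only Lemma \ref{short} and the quoted results.

\subsection{Whole-plane branches and the coupling}

Parametrize paths by length. Stop the infinite path of $U^\dd$ from $z_i^\dd$ when it leaves $B(z_i^\dd,M)$. By Result \ref{lerw}(a), it can be coupled to agree, with probability as close to $1$ as we wish, with an initial part of the LERW in a large disc centred at $z_i^\dd$. By Result \ref{LV}, these stopped paths are tight, and their subsequential limits are parametrized by content.

By Result \ref{tree}(a), a given branch of $U^\dd$ has Euclidean diameter less than $M$ with high probability when $M$ is large. It then consists of initial parts of two such stopped paths. So the branches are tight, and each subsequential limit is a concatenation of two curves parametrized by content. This concatenation traces a simple arc and is constant on no interval, so it is injective.

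The concatenation is itself parametrized by content. Indeed, consider a subarc that contains the junction. Subadditivity of areas gives the upper bound on its content. The lower bound follows on removing a short interval around the junction, since content is additive on disjoint compact sets. All of this applies to $U^{*\dd}$ as well.

Now extract a subsequence along which the following converge jointly in law:
\begin{itemize}
\item the branches of $U^\dd$ and $U^{*\dd}$ with their length parametrizations, and those of $T^\dd$ up to reparametrization;
\item the variables $\rho_n^\dd$ and $\theta_n^\dd(1/k)$ for the three trees, and $\omega^\dd(B(0,n),1/k)$, for all integers $n$ and $k$.
\end{itemize}
By Skorokhod's theorem we may take the convergence to be almost sure. The variables in the second item are negligible, and monotone in the parameter that tends to its limit. They are therefore a.s.\ negligible. This proves (i), and also (ii) in the plane. The limiting parametrizations define natural lengths $\ell_U$ on $U_\infty$ and $\ell^*$ on $U^*_\infty$. On every nontrivial arc, these measures are positive and equal to the content.

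\subsection{Unions of paths}

We prove (iv). Divide $U_n^{*\dd}$ into segments at its marked points and branch points. There are boundedly many segments, and $H^\dd$ meets each of them in boundedly many intervals. Pass to a further subsequence along which, for every $n$, these segments and intervals converge in their length parametrizations, and along which the endpoints of the paths of $H^\dd$ converge.

Two segments always lie on a common branch, so their limits share at most one point. Hence $H^\dd\cap U_n^{*\dd}$ converges to a finite union $H_n$ of arcs and points, and its length measure converges to $\ell^*|_{H_n}$.

A path of $H^\dd$ consists of a subpath of $U_n^{*\dd}$, possibly empty, and at most two end portions with no edge in $U_n^{*\dd}$. Each end portion contains an endpoint of the path and has diameter at most $\rho_n^\dd$. This has three consequences.
\begin{itemize}
\item The sets $H^\dd$ stay bounded.
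\item The increasing union of the sets $H_n$ contains all but finitely many points of $H$.
\item The length of $H^\dd\setminus U_n^{*\dd}$ is a.s.\ negligible as $n\to\infty$, because $\omega^\dd$ is.
\end{itemize}
So the length measure of $H^\dd$ converges to $\ell^*|_H$, and this measure is finite. The limit does not depend on the further subsequence. If $H$ is infinite, then some $H_n$ contains a nontrivial arc, and $\ell^*(H)>0$. The same argument applies to $U^\dd$ and $\ell_U$.

Finally, $\partial\Omega$ has zero area and $\ell^*$ is $\sigma$-finite. By Fubini's theorem, $\ell^*(y+\partial\Omega)=0$ almost surely for almost every $y\in\CC$. By translation invariance this holds for $y=0$.

\subsection{The free tree}

For $\Omega=\CC$, (iii) is a case of what we have just proved. So let $\Omega$ be bounded, let $K\subset\Omega$ be compact, and put $d=d(K,\partial\Omega)$.

We claim that the number of components of $U^\dd\cap\Omega^\dd$ that meet $K$ stays bounded as $\dd\to0$. Since $U^\dd$ is connected, each of them contains a path from $K$ to within $\dd$ of $\partial\Omega$. By (i), for a large fixed $n$ and small $\dd$, this path contains a subpath of $U_n^\dd$ of diameter at least $d/2$. These subpaths are disjoint. The finitely many branches of $U_n^\dd$ converge uniformly, so they contain only boundedly many such subpaths. This proves the claim.

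By \eqref{mono}, each component is a subtree of $T^\dd$, so a path of $T^\dd$ meets it in a single subpath. Thus every path of $T^\dd$ in $K$ consists of boundedly many paths of $U^\dd$, joined by single edges. This gives (ii).

For small $\dd$, the tree $T_n^\dd$ lies in a compact subset of $\Omega$. By the previous subsection, its length measure therefore converges to $\ell_U|_{T_n}$. Each branch of $T_n$ splits into finitely many limits of paths of $U^\dd$. A closed subarc that avoids their endpoints lies in some $U_k$, so its $\ell_U$-measure equals its content. Hence $\ell=\ell_U|_{T_\infty}$ is the natural length of $T_\infty$, which proves (iii). \qed

\end{document}
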